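\documentclass{amsart}
\usepackage{amssymb,tikz}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmApp}{Theorem A$''$}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmBp}{Theorem B$'$}
\newtheorem*{thmBpp}{Theorem B$''$}
\newtheorem*{thmC}{Theorem C}
\newcommand{\N}{\mathbb N}

\begin{document}
\title[Word and order problems via Conway maps]{The word and order
  problems for self-similar and automata groups, via Conway maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give short proofs of theorems of Gillibert and of Bartholdi and
  Mitrofanov: functionally recursive groups can have undecidable word
  problem, and automata groups, even contracting ones, can have
  undecidable order problem. Our contracting group is generated by an
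  adding machine and two involutions.
\end{abstract}
\maketitle

\section{Introduction}
Fix finite sets $A$ and $S$, and write $F_S$ for the free group on
$S$. A \emph{transducer} is a map $\Phi\colon A\times S\to F_S\times A$
such that, for each $s\in S$, the second coordinate of $\Phi(-,s)$ is a
permutation of $A$. We abbreviate $\Phi(a,s)=(s',b)$ to
$a\cdot s=s'\cdot b$, and extend the notation to $F_S$ by the rules
\begin{equation}\label{eq:rules}
  a\cdot gh=g'h'\cdot c\quad\text{and}\quad b\cdot g^{-1}=(g')^{-1}\cdot a
  \qquad\text{if }a\cdot g=g'\cdot b\text{ and }b\cdot h=h'\cdot c.
\end{equation}
The element $g'$ is the \emph{section} of $g$ at $a$. The formula
$(aw)^g=b\,w^{g'}$ then defines an action of $F_S$ on finite and
infinite words over $A$. The resulting group of permutations is written
$\langle\Phi\rangle$, and is called \emph{self-similar} or
\emph{functionally recursive}~\cite{BS}.

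This note gives new and simpler proofs of all the main theorems of
Bartholdi and Mitrofanov~\cite{BM}, whose lettering we keep. The only
result we quote is Minsky's theorem on two-counter machines. The first
statement concerns the word problem.

\begin{thmA}
  It is undecidable, for a transducer $\Phi$ and a generator $s\in S$,
  whether $s$ is trivial in $\langle\Phi\rangle$.
\end{thmA}

\subsection{Automata groups}
If $\Phi$ takes its values in $S\times A$, then it is a \emph{finite
  state transducer}, the elements of $S$ are its \emph{states}, and
$\langle\Phi\rangle$ is an \emph{automata group}. Such a group has
decidable word problem. Whether the orders of its elements can be
computed was asked in~\cite{GNS}, and first answered by
Gillibert~\cite{Gi}.

\begin{thmB}
  It is undecidable, for a finite state transducer $\Phi$ and a state
  $s$, whether $s$ has finite order in $\langle\Phi\rangle$.
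\end{thmB}

\noindent Each theorem has a version about a single constant ray:

\begin{thmAp}
  It is undecidable, for a transducer $\Phi$, a letter $a\in A$ and a
  generator $s\in S$, whether $s$ fixes $a^\infty$.
\end{thmAp}

\begin{thmBp}
  It is undecidable, for a finite state transducer $\Phi$, a letter $a$
  and a state $s$, whether the $\langle s\rangle$-orbit of $a^\infty$
  is finite.
\end{thmBp}

\noindent Each also has a version in which the group is fixed:

\begin{thmApp}
  Some functionally recursive group has undecidable word problem.
\end{thmApp}

\begin{thmBpp}
  Some finite state transducer has states $y,z$ for which the set of
  $n\in\N$ such that $yz^n$ has finite order is not recursive.
\end{thmBpp}

\subsection{Contracting groups}
Call a finite state transducer \emph{nuclear} if its states form a
subset of $\langle\Phi\rangle$ that contains $1$, is closed under
inversion, and contains every section of every product of two states.
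In the word metric, each section $g'$ of each $g\in\langle\Phi\rangle$
then satisfies $|g'|\le(|g|+1)/2$. Thus $\langle\Phi\rangle$ is
\emph{contracting}, both in the metric sense of~\cite{BM} and in the
sense of~\cite[\S2.11]{Ne}.

\begin{thmC}
  Theorems~B and~B$'$ remain true if $\Phi$ is required to be nuclear,
  and hence to generate a contracting group.
\end{thmC}

\subsection{Sketch of proofs}
Following Conway, we replace a machine by a partial map
$f(pk+r)=q_rk+d_r$ of the integers. We represent the integer $n$ by the
pair of group elements
\[t\qquad\text{and}\qquad s_n=x^nsx^{-n},\]
where $x$ is an adding machine in base $p$. The letters are arranged in
$p$ columns, which $x$ permutes cyclically, and $t$ is supported on
column $0$. So $t$ and $s_n$ interact in that column only. There $s_n$
behaves as $s$ does in column $n\bmod p$, which is where we store the
corresponding branch of $f$.

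For the word problem, the commutator $[t,s_n]$ has $[t,s_{f(n)}]$ as a
section, and its other sections are trivial. For the order problem, $s$
and $t$ are involutions. The dihedral group $\langle t,s_n\rangle$ has
one orbit of letters shaped like a path, and the product $ts_n$, on
travelling along that path and back, produces the section $ts_{f(n)}$.
On every other orbit only one of the two involutions acts, so there is
nothing to compute. Contraction requires no further construction.

\subsection{History}
The order problem is undecidable for automata semigroups~\cite{Gi14}
and for groups of asynchronous transducers~\cite{BB}, and decidable for
bounded automata~\cite{BBSZ}; see~\cite{Ba} for a recent extension of
the last result. Gillibert's proof of Theorem~B simulates cellular
automata. Bartholdi and Mitrofanov simulate Minsky machines, with a
table for each type of instruction. They use three separate
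simulations, for Theorems~A, B and~B$'$, and obtain Theorem~C by
composing with auxiliary transducers. Here Theorems~B, B$'$ and~C all
come from one five-state transducer and one calculation,
Lemma~\ref{lem:step}.

Several ideas are borrowed. From~\cite{BM} we take the notation, the
storage of an integer as an exponent of $x$, its multiplication by
passing to a power, and the conjugation of a halting detector by an
element that writes down the computation. Computing orders from
sections along cycles is standard, see~\cite{BBSZ}. Both~\cite{Gi}
and~\cite{BM} use an inverting symmetry to cancel unwanted branches; the
involutions play that role here. Proposition~\ref{prop:conway} is due
to Conway~\cite{Co}. Detecting an overlap of translated supports by a
commutator is a classical device in wreath products~\cite{NN}. Finally,
for Theorem~A$'$ we feed a transducer its own output; related
simulations are used by Endrullis and Hendriks~\cite{EH} for iterated
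morphisms, and by Carvalho~\cite{Ca} for equalizers in free groups.

\section{Functionally recursive groups and Conway maps}
We use Minsky's theorem in the following form~\cite{Mi61},
\cite[\S14.1]{Mi67}. A \emph{two-counter machine} has finitely many
states, one of them final, and two counters with values in
$\N=\{0,1,\dots\}$. In each non-final state it either increments a given
counter, or tests a given counter and decrements it if it is positive.
It then passes to a state determined by the current state and the
outcome of the test, if any. \emph{There is such a machine for which
  the set of configurations that lead to the final state is not
  recursive.}

\begin{prop}[Conway]\label{prop:conway}
  There are an integer $p\ge3$, a set $R\subseteq\{1,\dots,p-2\}$ and
  integers $0<d_r<q_r$, for $r\in R$, with the following property.
  Define a partial map of $\N$ by
  \[f(pk+r)=q_rk+d_r\qquad(k\in\N,\ r\in R).\]
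  Then the set $H$ of those $n\in\N$ for which the sequence
  $n,f(n),f(f(n)),\dots$ leaves the domain of $f$ is not recursive.
\end{prop}
\begin{proof}
  Assign distinct primes $\pi_i\ge5$ to the states $i$ of Minsky's
  machine, and put $p=6\prod_i\pi_i$. Code the configuration with state
  $i$ and counters $\alpha,\beta$ by $\pi_i2^\alpha3^\beta$. Let
  $R\subseteq\{0,\dots,p-1\}$ consist of the residues modulo $p$ of the
  codes of non-final configurations. No element of $R$ is coprime to
  $p$, or divisible by the prime of the final state. Hence $R$ contains
  neither $p-1$, nor $0$, nor the residue of a final configuration.

  The residue $r\in R$ of a code determines the state, and which
  counters vanish. One step of the machine therefore multiplies the
  code by a number $\rho_r=c\,\pi_j/\pi_i$ that depends only on $r$,
  with $c\in\{1,2,3,\frac12,\frac13\}$. Put $q_r=p\rho_r$ and
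  $d_r=r\rho_r$. Then $q_r$ is an integer; so is $d_r$, because
  $(pk+r)\rho_r$ is an integer for some $k$. The map $f$ sends each
  non-final code to the next one, so a code lies in $H$ exactly when its
  configuration leads to the final state.
\end{proof}

We fix $p$, $R$, $f$ and $H$ from now on. Whenever we write $n=pk+r$, it
is understood that $0\le r<p$.

Say that $g$ \emph{ignores} the letter $a$ if $a\cdot g=1\cdot a$. In
the definition of a transducer, \emph{each generator ignores all letters
  for which no rule is listed}. We use two elementary facts. First, if
all members of a set $T$ fix every letter and have their sections in
$T\cup\{1\}$, then they are all trivial, by induction on the length of
the word acted upon. Second, any $g\in F_S$ can be made a generator:
adjoin a new symbol whose rules are those computed for $g$
from~\eqref{eq:rules}.

Our alphabets have the form $A=\{0,\dots,p-1\}\times B$, and we call
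$\{i\}\times B$ the \emph{column}~$i$. Given integers $(e_b)_{b\in B}$,
define the \emph{adding machine} $x$ by
\[(i,b)\cdot x=1\cdot(i+1,b)\quad(i<p-1),\qquad
  (p-1,b)\cdot x=x^{e_b}\cdot(0,b).\]
Counting carries, we obtain for $n=pk+r$ and every letter $(i,b)$
\begin{equation}\label{eq:add}
  (i,b)\cdot x^{n-i}=x^{e_bk}\cdot(r,b).
\end{equation}
If $s$ preserves every column, then so does $s_n=x^nsx^{-n}$, and
\eqref{eq:add} shows that
\begin{equation}\label{eq:conj}
  (r,b)\cdot s=g\cdot(r,c)\quad\text{implies}\quad
  (0,b)\cdot s_n=x^{e_bk}\,g\,x^{-e_ck}\cdot(0,c).
\end{equation}
In particular, $s_n$ ignores $(0,b)$ if $s$ ignores $(r,b)$.

For the rest of this section we take $B=\{0,\dots,p-1\}$, with $e_b=q_b$
for $b\in R$ and $e_b=p$ for $b\notin R$. Note that $e_0=p$.

\subsection{Proof of Theorem A$'$}
Define generators $u,v$ by
\begin{align*}
  (r,0)\cdot u&=u\cdot(r,r),& (r,r)\cdot u&=x^{d_r-r}u\cdot(r,0)
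  &&(r\in R),\\
  (r,b)\cdot v&=v\cdot(r,b),& (i,b)\cdot v&=1\cdot(i,\,b+1\bmod p)
  &&(r\in R,\ i\notin R,\ b\in B).
\end{align*}
Thus $v$ fixes a ray if and only if all its letters lie in columns
belonging to $R$. Given $n\in\N$, with residue $r_0$ modulo $p$, put
$a=(r_0,0)$ and $w=x^{n-r_0}u$, and add one more generator $h$ with
\[a\cdot h=hw\cdot a.\]
Since $hvh^{-1}$ can be made a generator, Theorem~A$'$ is a consequence
of the next statement.

\begin{prop}
  The element $hvh^{-1}$ fixes $a^\infty$ if and only if $n\notin H$.
\end{prop}
\begin{proof}
  The ray $\xi=(a^\infty)^h$ satisfies $\xi=a\,\xi^w$. Writing
  $\xi=a_0a_1\cdots$, this says that $w$ maps $a_0a_1\cdots$ to
  $a_1a_2\cdots$. The letters of $\xi$ are therefore given by the
  recursion
  \[a_0=a,\qquad w_0=w,\qquad a_j\cdot w_j=w_{j+1}\cdot a_{j+1}.\]
  Suppose that $a_j=(i,0)$ and $w_j=x^{m-i}u$ for some $i$ and some
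  $m=pk+r$; this holds for $j=0$ with $m=n$. By~\eqref{eq:add}, the
  letter $a_{j+1}$ lies in column $r$. If moreover $r\in R$, the next
  two steps of the recursion are
  \[(i,0)\cdot x^{m-i}u=x^{pk}u\cdot(r,r),\qquad
    (r,r)\cdot x^{pk}u=x^{f(m)-r}u\cdot(r,0).\]
  So $a_{j+2}$ also lies in column $r$, and our supposition holds at
  $j+2$ with $f(m)$ in place of $m$. It follows that all letters of
  $\xi$ lie in columns belonging to $R$ if and only if $n\notin H$.
  Finally, $hvh^{-1}$ fixes $a^\infty$ if and only if $v$ fixes $\xi$.
\end{proof}

\subsection{Proof of Theorems A and A$''$}
Consider the group generated by $x$ and the two elements $s,t$ given by
\begin{align*}
  (0,b)\cdot t&=t\cdot(0,b),& (b,b)\cdot s&=x^{d_b}sx^{-d_b}\cdot(b,b)
  &&(b\in R),\\
  (0,b)\cdot t&=x\cdot(0,b),& (b,b)\cdot s&=t\cdot(b,b)
  &&(b\notin R).
\end{align*}
This group does not depend on $n$. The following proposition therefore
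proves Theorem~A$''$, and also Theorem~A once $[t,s_n]$ is made a
generator.

\begin{prop}
  We have $[t,s_n]=1$ if and only if $n\notin H$.
\end{prop}
\begin{proof}
  Write $n=pk+r$. Both $t$ and $s_n$ fix every letter, so the sections
  of $[t,s_n]$ are the commutators of their sections. Now $t$ ignores
  the letters outside column~$0$, and $s_n$ ignores $(0,b)$ for
  $b\ne r$. Hence only the section at $(0,r)$ can be non-trivial.
  By~\eqref{eq:conj}, it equals
  \[[t,s_{f(n)}]\quad\text{if }r\in R,\qquad
    [x,\,x^{pk}tx^{-pk}]\quad\text{if }r\notin R.\]
  The second element is conjugate to $[x,t]$. It is non-trivial, because
  at $(0,0)$ the section of $t$ is $x\neq1$ and that of $xtx^{-1}$ is
  $1$.

  If $n\in H$, some iterated section of $[t,s_n]$ is thus non-trivial,
  so $[t,s_n]\ne1$. The elements $[t,s_n]$ with $n\notin H$ fix every
  letter, and their sections are trivial or of the same kind; so they
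  are all trivial.
\end{proof}

\section{Automata groups and Conway maps}
We now make a new choice of $B$, $x$, $s$ and $t$. Let
$Q=\max_{r\in R}q_r$ and $B=\{0,\dots,2Q\}$, and let $x$ be the adding
machine with $e_b=0$ for even $b$ and $e_b=-1$ for odd $b$. Write $o$
for the letter $(0,0)$. Define $t$, for $1\le j\le Q$, by
\[o\cdot t=t\cdot o,\qquad
  (0,2j-1)\cdot t=1\cdot(0,2j),\qquad
  (0,2j)\cdot t=1\cdot(0,2j-1).\]
Define $s$, for $r\in R$ and $0\le j<q_r$, by
\begin{gather*}
  (r,2q_r)\cdot s=s\cdot(r,2q_r),\\
  (r,2j)\cdot s=x^{\delta_{r,j}}\cdot(r,2j+1),\qquad
  (r,2j+1)\cdot s=x^{-\delta_{r,j}}\cdot(r,2j),
\end{gather*}
where $\delta_{r,j}=1$ if $j<d_r$ and $\delta_{r,j}=0$ otherwise.

The set $S=\{1,x,x^{-1},s,t\}$ is closed under taking sections, so it
is the stateset of a finite state transducer $\Phi$. The element $s^2$
fixes every letter and has sections $1$ and $s^2$, so $s^2=1$; likewise
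$t^2=1$. We study the products of two involutions
\[g_n=ts_n=t\,x^nsx^{-n}.\]

\subsection{Proof of Theorems B and B$'$}

\begin{lem}\label{lem:step}
  Let $n=pk+r$. If $r\notin R$, then $g_n^2=1$. If $r\in R$, put
  $\ell=2q_r+1$ and $P=\{(0,b)\mid 0\le b\le2q_r\}$. Then $g_n^2$
  ignores every letter outside $P$, the element $g_n$ acts on $P$ as an
  $\ell$-cycle, and
  \[o\cdot g_n^\ell=g_{f(n)}\cdot o.\]
\end{lem}
\begin{proof}
  Put $P=\varnothing$ if $r\notin R$. The letters outside column $0$
  are permuted by $s_n$ and ignored by $t$. The letters of column $0$
  outside $P$ are permuted by $t$, and are ignored by $s_n$ because
  of~\eqref{eq:conj}. On words beginning in either set, $g_n$ thus acts
  as one of the two involutions. So $g_n^2$ ignores all letters outside
  $P$, which settles the case $r\notin R$.

  Let $r\in R$, and write $q=q_r$ and $\delta_j=\delta_{r,j}$.
  By~\eqref{eq:conj},
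  \[(0,2j)\cdot s_n=x^{k+\delta_j}\cdot(0,2j+1)\quad(0\le j<q),\qquad
    (0,2q)\cdot s_n=s\cdot(0,2q).\]
  The involutions $t$ and $s_n$ therefore act on $P$ as in
  Figure~\ref{fig:path}. Start at $o$ and read $(ts_n)^\ell$, a word of
  length $4q+2$ in $t$ and $s_n$. We follow the left loop, cross the
  $2q$ edges of the path, follow the right loop, and cross the $2q$
  edges back to $o$. After each factor $ts_n$ we stand successively at
  $1,3,\dots,2q-1,2q,2q-2,\dots,0$, so $g_n$ acts on $P$ as an
  $\ell$-cycle. Since
  \[\sum_{j=0}^{q-1}(k+\delta_j)=q_rk+d_r=f(n),\]
  the product of the sections met on the way is
  $t\,x^{f(n)}\,s\,x^{-f(n)}=g_{f(n)}$.
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[>=stealth,semithick,font=\small,
      letter/.style={rectangle,draw,inner sep=3pt}]
    \node[letter] (v0) at (0,0) {$0$};
    \node[letter] (v1) at (2.2,0) {$1$};
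    \node[letter] (v2) at (3.7,0) {$2$};
    \node[letter] (v3) at (5.3,0) {$2q-2$};
    \node[letter] (v4) at (8.6,0) {$2q-1$};
    \node[letter] (v5) at (10.6,0) {$2q$};
    \draw[dotted] (v2) -- (v3);
    \path[->]
      (v0) edge[loop above] node {$(t,t)$} (v0)
      (v0) edge node[above] {$(s_n,x^{k+\delta_0})$} (v1)
      (v1) edge node[above] {$(t,1)$} (v2)
      (v3) edge node[above] {$(s_n,x^{k+\delta_{q-1}})$} (v4)
      (v4) edge node[above] {$(t,1)$} (v5)
      (v5) edge[loop above] node {$(s_n,s)$} (v5);
  \end{tikzpicture}
  \caption{The action of $t$ and $s_n$ on $P$. The vertex $b$ stands for
    the letter $(0,b)$, and a label $(g,g')$ indicates that $g$ has
    section $g'$. Crossing an edge backwards inverts the section.}
  \label{fig:path}
\end{figure}

\begin{prop}\label{prop:order}
  If $n\in H$, then $g_n$ has finite order. If $n\notin H$, then the
  $\langle g_n\rangle$-orbit of $o^\infty$ is infinite.
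\end{prop}
\begin{proof}
  For $n\in H$ we use induction on the number of steps needed to leave
  the domain of $f$. If $f(n)$ is undefined, then $g_n^2=1$. Otherwise
  $g_{f(n)}^N=1$ for some $N\ge1$, and by Lemma~\ref{lem:step} the
  element $g_n^{2\ell N}$ ignores $o$ and all letters outside $P$. It
  commutes with $g_n$, which is transitive on $P$, so it also ignores
  the other letters of $P$. Hence $g_n^{2\ell N}=1$.

  Now let $n\notin H$. By Lemma~\ref{lem:step}, the power $g_n^m$ fixes
  $o^{j+1}$ if and only if $\ell$ divides $m$ and $g_{f(n)}^{m/\ell}$
  fixes $o^j$. Since $\ell\ge3$ and $f(n)\notin H$, induction on $j$
  shows that the $\langle g_n\rangle$-orbit of $o^j$ has at least $3^j$
  elements.
\end{proof}

It remains to make $g_n$ a state. By~\eqref{eq:rules}, $\Phi$ induces a
finite state transducer $\Phi_n$ whose states are the words of length
$2n+2$ over $S$. It is computable from $n$, it generates the same group
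as $\Phi$, and one of its states is $g_n$. As $H$ is not recursive,
Proposition~\ref{prop:order} proves Theorems~B and~B$'$.

\subsection{Proof of Theorem B$''$}
Choose two distinct letters $a,a'$, and add to $\Phi$ two states $y,z$
with
\[a\cdot y=t\cdot a',\qquad a'\cdot y=s\cdot a,\qquad
  a\cdot z=x^{-1}\cdot a,\qquad a'\cdot z=x\cdot a'.\]
Then $a\cdot yz^n=tx^n\cdot a'$ and $a'\cdot yz^n=sx^{-n}\cdot a$. So
$(yz^n)^2$ fixes every letter, and its sections are $g_n$ at $a$, a
conjugate of $g_n$ at $a'$, and $1$ elsewhere. By
Proposition~\ref{prop:order}, $yz^n$ has finite order if and only if
$n\in H$.

\subsection{Contracting automata: proof of Theorem C}
No modification is needed:

\begin{prop}
  The transducers $\Phi$ and $\Phi_n$ are nuclear.
\end{prop}
\begin{proof}
  The set $S$ contains $1$ and is closed under inversion. The state $x$
  has non-trivial sections only in column $p-1$; the state $s$ only in
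  columns belonging to $R\subseteq\{1,\dots,p-2\}$; the state $x^{-1}$
  only at letters $(0,b)$ with $b$ odd; and the state $t$ only at
  $(0,0)$. So at each letter at most one state has a non-trivial
  section.

  Let $g,h\in S$, with $a\cdot g=g'\cdot b$ and $b\cdot h=h'\cdot c$.
  If $g'$ or $h'$ is trivial, then $g'h'\in S$. Otherwise the states
  $g^{-1}$ and $h$ both have non-trivial sections at $b$, so $h=g^{-1}$
  and $g'h'=1$. Thus $\Phi$ is nuclear. Grouping factors in pairs, we
  see that every section of a product of $2m$ elements of $S$ is a
  product of $m$ elements of $S$. Taking $m=2n+2$ shows that $\Phi_n$ is
  nuclear.
\end{proof}

\section{Outlook}
We have obtained a single nuclear transducer with five states, in whose
group one cannot decide whether two given involutions generate a finite
subgroup. The complexity of the machine is carried entirely by the
alphabet, which we have made no attempt to minimize.

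Our transducer is not reversible, and the number of words at which $x$
has a non-trivial iterated section grows exponentially with their
length. The construction therefore does not address the questions
of~\cite{BM} on the order problem for reversible transducers and for
transducers of polynomial growth.

\end{document}
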